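\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{LA}{Lemma A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}
\title[Unique continuation for water waves]{On the unique continuation of water waves from their free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a two-dimensional water wave is determined by its shape in an arbitrarily small window of space and time. If two smooth irrotational solutions of the capillary-gravity water wave equations have the same surface elevation on a non-empty open subset of space-time, then the elevations agree on the whole line, and solutions of finite energy are identical. No assumption is made on the velocities in the window, on the size of the waves, or on their analyticity. The proof combines a reflection of the free surface, which turns the non-local problem into a local one, with a Carleman estimate whose weight commutes with the Hilbert transform. Without surface tension we reach the same conclusion when one of the two solutions is real analytic.
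\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with unique continuation for the full water wave equations. We ask whether a wave that is watched for a short time, over a short stretch of its surface, is thereby determined everywhere.

Consider an ideal irrotational fluid below the graph $y=\eta(x,t)$, where $x\in\R$ and $t$ lies in an open interval $I$. The elevation $\eta$ and the velocity potential $\phi$ satisfy
\begin{equation}\label{WW}
\begin{cases}
\Delta\phi=0,& y<\eta,\\
\eta_t+\phi_x\eta_x=\phi_y,& y=\eta,\\
\phi_t+\frac12|\nabla\phi|^2+g\eta=\beta\kappa,& y=\eta.
\end{cases}
\end{equation}
Here $\kappa=\eta_{xx}(1+\eta_x^2)^{-3/2}$ is the curvature, $g>0$ is the gravity and $\beta\ge0$ is the surface tension. The pressure is $p=-\phi_t-\frac12|\nabla\phi|^2-gy$.

By a \emph{smooth solution} we mean that $\eta\in C^\infty(\R\times I)$, that $\phi$ is defined in some one-sided neighborhood of the surface and is $C^\infty$ in $(x,y,t)$ up to it, and that $\phi_x$ is bounded on the surface. Nothing is required further down. We write $\psi=\phi|_{y=\eta}$. A smooth solution has \emph{finite energy} if the fluid occupies $\{-d<y<\eta\}$ with $0<d\le\infty$ and $\inf_x\eta>-d$, if $\phi$ is the variational harmonic extension of $\psi$ with zero flux through the bottom, and if
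\begin{equation}\label{class}
\eta,\ \psi\in C(I:H^k(\R))\quad\text{for every }k.
\end{equation}
For the Cauchy problem in this class see \cite{Wu}, \cite{ABZ} and \cite{La}.

For the one-directional models of wave propagation the answer to our question is known. Two solutions that agree on an open set of space-time are identical. This is due to Saut and Scheurer \cite{SaSc} for the Korteweg-de Vries equation, and to Kenig, Ponce and Vega \cite{KPV} for the Benjamin-Ono equation. Kenig, Pilod, Ponce and Vega \cite{KPPV} proved it for fractional dispersion; see also the survey \cite{LiPo}. In the non-local cases the proof takes place at one fixed time. The nonlinearity is local, so the equation shows that the difference $w$ of the solutions and a non-local operator applied to $w$ vanish on the same interval, and this forces $w\equiv0$. When the nonlinearity is itself non-local, the results of \cite{KPPV} require one of the solutions to be zero. There is no general principle to fall back on, since Holmgren's theorem fails for analytic nonlinear systems \cite{Me}; see \cite{LaLo} for a recent account.

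For \eqref{WW} the nonlinearity is non-local, and the uniqueness results known to us use the velocity as well as the elevation. Kirkeby \cite{Ki} showed that a wave is at rest if its surface is flat and its horizontal velocity is zero on an open set. The determination of the bottom in \cite{FLLO} uses $\eta$, $\eta_t$ and $\psi$. Observability estimates, for small waves or over long times, are proved in \cite{ABH} and \cite{Al}.

Our main result requires only the elevation.

\begin{theorem}\label{T1}
Let $\beta>0$. Let $(\eta_1,\phi_1)$ and $(\eta_2,\phi_2)$ be smooth solutions of \eqref{WW} such that
\begin{equation}\label{hyp}
\eta_1(x,t)=\eta_2(x,t),\qquad (x,t)\in\Theta,
\end{equation}
for some non-empty open set $\Theta\subset\R\times I$.

(i) If $\Theta$ meets $\R\times\{t\}$, then $\eta_1(x,t)=\eta_2(x,t)$ for all $x\in\R$.

(ii) If both solutions have finite energy, with the same depth $d$, then $\eta_1\equiv\eta_2$ and $\phi_1\equiv\phi_2$ for all $t\in I$.
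\end{theorem}

\begin{remark}
(i) In part (i) the two waves may be periodic or localized, and they may travel over different bottoms.

(ii) Hypothesis \eqref{hyp} gives no local information on the tangential velocity. By the Cauchy-Kovalevskaya theorem, every analytic function $\eta(x,t)$ is locally the elevation of a family of solutions, in which $\psi(\cdot,t_0)$ is an arbitrary analytic function. Uniform currents under a flat surface show that part (ii) needs a condition at infinity.

(iii) The time interval cannot be reduced to an instant, since $\eta$ and $\eta_t$ are essentially free initial data.
\end{remark}

Applying the theorem to a solution and its translates, we see that a wave cannot be flat, or of permanent form, in only one part of the fluid.

\begin{corollary}\label{C1}
Let $\beta>0$, and let $(\eta,\phi)$ be a smooth solution of finite energy.

(i) If $\eta$ is constant on a non-empty open set, then $\eta\equiv0$ and $\phi\equiv0$.

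(ii) If $\eta_t+c\,\eta_x=0$ on a non-empty open set for some $c\in\R$, then $(\eta,\phi)$ is a traveling wave of speed $c$.
\end{corollary}

Next we consider pure gravity waves.

\begin{theorem}\label{T2}
Let $\beta=0$. Assume that $\eta_1$ is real analytic and that $\phi_1$ extends analytically across the surface. Let $(\eta_2,\phi_2)$ be any smooth solution with $\partial_yp_2<0$ on its surface. Then \eqref{hyp} implies conclusion (i) of Theorem \ref{T1}.
\end{theorem}

\begin{remark}
(i) The hypothesis on $p_2$ is the Taylor sign condition, which holds for solutions of finite energy, see \cite{Wu}, \cite{La}. The first solution may be the state of rest, or a smooth Stokes or solitary wave \cite{Le}. In particular, for two-dimensional waves the hypothesis on the velocity in \cite{Ki} can be removed.

(ii) We do not settle the case of two non-analytic solutions with $\beta=0$, nor the three-dimensional problem. The proofs also use $C^\infty$ regularity.
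\end{remark}

We shall use the following classical fact, which follows from conformal mapping and the Schwarz reflection principle.

\begin{LA}
Let $G$ be holomorphic in a connected domain that lies on one side of a smooth boundary arc $\Gamma$, and smooth up to $\Gamma$. If $G$ vanishes on a subarc, then $G\equiv0$. If $G$ is real on $\Gamma$ and is not constant, then the zeros of $G'$ on $\Gamma$ are isolated.
\end{LA}

Part (ii) of Theorem \ref{T1} also uses the uniqueness for the Cauchy problem, in both directions of time.

\begin{TB}[{\cite[Theorem 1.1]{ABZ}}]
Let $\beta>0$. Two solutions of finite energy with the same depth, for which $(\eta,\psi)$ agree at one time, agree for all $t\in I$.
\end{TB}

To explain the proof, let $F$ be the difference of the complex potentials and $f=F_z$. For the equations linearized at rest, \eqref{hyp} implies that the holomorphic function $f_t$ vanishes on the window. Then Lemma A applies, as in \cite{KPV}. For the true equations one finds instead that on the window
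\begin{equation}\label{intro}
F_t+\bar v_*f=0,
\end{equation}
where $\bar v_*$ is the mean of the two velocities. The coefficient $\bar v_*$ is anti-holomorphic, so Lemma A does not apply. We study \eqref{intro} at the edge of the window, where there are two possibilities.

If $f$ vanishes there to finite order, we read \eqref{intro} as saying that $\bar v_*$ has the holomorphic extension $-F_t/f$. The dynamic boundary condition then becomes an ordinary differential equation for the tangent of the surface. Solving it, we continue the Schwarz function $S$ of the window \cite{Da} into the fluid, past the edge. This step is modeled on Lewy's reflection argument for steady waves \cite{Le}. On each of the two surfaces, $S-\bar z$ turns out to satisfy a \emph{local} equation of third order, to which a Carleman estimate applies.

If $f$ vanishes to infinite order, the quotient $F_t/f$ is out of control. In this case $F$ can be divided by any power of a conformal coordinate $\zeta$ centered at the edge. The weight $\zeta^{-N}$ is both holomorphic and real on the surface, so the same Carleman estimate can be applied to the non-local equation for $F$. It gives more decay than a non-zero holomorphic function can have.

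The Carleman estimate is of the anisotropic type found in \cite{SaSc} and \cite{Is}. Singular weights were combined with cut-offs in time by Vessella \cite{Ve} for parabolic equations. That powers commute with the Hilbert transform when enough moments vanish is familiar from the weighted theory of the Benjamin-Ono equation \cite{Io}.

Section 2 contains the Carleman estimate and the local equation. In Section 3 we prove Theorem \ref{T1}, Corollary \ref{C1} and Theorem \ref{T2}.

\section{Preliminary estimates}

Let $\beta>0$. Let $b$ and $\rho$ be smooth real functions of $(s,t)$ near the origin, with $\rho(0,t)=0$ and $\rho_s>0$. Put
$$
D=\partial_t+b\,\partial_s,\qquad L=D^2+i\beta\partial_s^3,\qquad \bar L=D^2-i\beta\partial_s^3 .
$$
A smooth function is called \emph{flat} if it vanishes to infinite order on $\{\rho=0\}$. For a large integer $N$ we write $\mu=N/|\rho|$ and $\|u\|_N=\||\rho|^{-N}u\|_{L^2(ds\,dt)}$, and we set
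$$
\N(u)=N^{-1/2}\Big(\sum_{j=0}^2\|\mu^{3-j}\partial_s^ju\|_N+\|\mu^{3/2}Du\|_N\Big).
$$
All constants are independent of $N$.

\begin{lemma}\label{L1}
There are $r_0$, $N_0$ and $C$ such that
$$
\N(u)\le C\|Lu\|_N
$$
for $N\ge N_0$ and every flat $u$ with compact support in $\{|\rho|<r_0,\ |t|<r_0\}$. The same holds for $\bar L$.
\end{lemma}

\begin{proof}
The second statement follows from the first by conjugation. After rescaling $s$ we may take $\beta=1$. Write $\partial=\partial_s$, $w=|\rho|^{-N}u$ and $\Lambda=N\rho_s/\rho$. Each derivative of $\Lambda$ or $\mu$ costs a factor $C|\rho|^{-1}=C\mu/N$. If $r_0$ is small, then $|\Lambda|\simeq\mu$ and
\begin{equation}\label{conv}
-\Lambda_s\simeq\mu^2/N .
\end{equation}
Let $\tilde D=D+b_s/2$, which is skew-symmetric, and put
$$
X^2=N^{-1}\sum_{j=0}^2\|\mu^{3-j}\partial^jw\|^2,\qquad Y^2=N^{-1}\|\mu^{3/2}\tilde Dw\|^2 .
$$
Then $\N(u)\lesssim X+Y$. Conjugation by the weight turns $\partial$ into $\partial+\Lambda$ and $D$ into $D+ND\rho/\rho$. Hence $|\rho|^{-N}Lu=(A+B)w+R$, where
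$$
A=\tilde D^2+i(\partial^3+3\Lambda\partial\Lambda),\qquad B=i(3\partial\Lambda\partial+\Lambda^3),
$$
and $|R|\lesssim\mu|\tilde Dw|+(\mu^2+\mu^3N^{-2})|w|$. In particular,
\begin{equation}\label{rem}
\|R\|\lesssim(r_0^{1/2}+N^{-1})(X+Y).
\end{equation}
The operator $A$ is symmetric and $B$ is skew-symmetric, so
$$
\|(A+B)w\|^2\ge\|Aw\|^2+\langle[A,B]w,w\rangle .
$$

In the commutator of $A-\tilde D^2$ with $B$, the terms in which exactly one derivative falls on $\Lambda$ add up to
$$
-9\Lambda_s(\partial^4-2\Lambda^2\partial^2+\Lambda^4).
$$
The other terms have the form $c_j\partial^j$ with $j\le3$ and $c_j=O(N^{-2}\mu^{6-j})$. Integrating by parts, we find that this commutator contributes
$$
9\int(-\Lambda_s)\big(|w_{ss}|^2+2\Lambda^2|w_s|^2+\Lambda^4|w|^2\big)+O(N^{-1}X^2).
$$
By \eqref{conv} this is at least $cX^2$.

The operator $[\tilde D,B]$ is skew-symmetric, contains no derivative in $t$, and satisfies $|[\tilde D,B]w|\lesssim|\rho|^{-1}\sum_{j\le2}\mu^{3-j}|\partial^jw|$. Therefore
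$$
|\langle[\tilde D^2,B]w,w\rangle|\le2|\langle[\tilde D,B]w,\tilde Dw\rangle|\lesssim N^{-1/2}XY .
$$

To bound $Y$, we pair $\tilde D^2w=Aw-i(\partial^3+3\Lambda\partial\Lambda)w$ with $N^{-1}\mu^3w$ and integrate by parts once on each side. This gives
$$
Y^2\lesssim N^{-1/2}\|Aw\|X+X^2+N^{-1}XY,
$$
so that $Y\lesssim X+\|Aw\|$. Altogether $X+Y\lesssim\|(A+B)w\|$ for large $N$. The remainder \eqref{rem} is absorbed when $r_0$ is small.
\end{proof}

We shall apply Lemma \ref{L1} after the following cut-off. Let $\theta\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$. Let $\chi\in C_c^\infty(-r_0,r_0)$ be equal to $1$ near $0$. Both take values in $[0,1]$. We write
$$
[h]=|h|+|h_s|+|h_{ss}|+|Dh| .
$$

\begin{lemma}\label{L2}
Let $h$ be flat, $N^{-1}\le r\le r_0$ and $u=\theta(\rho/r)\chi(t)^Nh$. Then
$$
\|Lu-\theta(\rho/r)\chi^NLh\|_N+\|\mathbf 1_{|\rho|<r}\,\chi^N[h]\,\|_N\le Cr^{1/2}\N(u)+(C/r)^N,
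$$
where $C$ does not depend on $r$. The same holds for $\bar L$.
\end{lemma}

\begin{proof}
The region $|\rho|\ge r/2$ contributes at most $CN^5(2/r)^N$. In the region where $|\rho|<r/2$ and $\chi\le|\rho|$, both weighted integrands are bounded by $CN^2\rho^{-2}[h]\le CN^2$.

In the remaining region $|(\chi^N)'|\lesssim\mu\chi^N$ and $|(\chi^N)''|\lesssim\mu^2\chi^N$. There the two functions are bounded by a multiple of
$$
\mu|Du|+\mu^2|u|+|u_s|+|u_{ss}|,
$$
whose weighted norm is at most $Cr^{1/2}\N(u)$.
\end{proof}

We now write \eqref{WW} in complex form. Let $z=x+iy$, let $\Phi$ be a holomorphic function with real part $\phi$, and let $v=\Phi_z$. Thus $\bar v$ is the velocity and
$$
p=-\re\Phi_t-\tfrac12|v|^2-gy .
$$
We regard functions on the free surface $\Sigma$ as functions of $(x,t)$; in particular $z=x+i\eta$ there. Let $s$ be the arclength, $\tau=z_s$ the unit tangent and $D=\partial_t+\phi_x\partial_x$ the material derivative. In the coordinates $(s,t)$ the field $D$ has the form considered above. The boundary conditions read
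\begin{equation}\label{bc}
\eta_t=-\im(vz_x),\qquad p=-\beta\kappa .
\end{equation}

On $\Sigma$ we introduce the complex vector fields
$$
Z=z_x^{-1}\partial_x=\bar\tau\partial_s,\qquad T=\partial_t-z_tZ .
$$
They are dual to $dz$ and $dt$, so they commute. On traces of holomorphic functions they act as $\partial_z$ and $\partial_t$. We have
\begin{equation}\label{calc}
D=T+\bar vZ,\qquad Z\bar z=\tau^{-2},\qquad D\bar z=v,\qquad Z\tau=i\kappa .
\end{equation}

For a smooth function $S$ on a piece of $\Sigma$ with $|ZS-\tau^{-2}|<1/2$, define $V=(v-TS)/ZS$ and
\begin{equation}\label{E}
\E[S]=ZS\,(TV+VZV+ig)+Tv+VZv-ig+2i\beta Z^2(ZS)^{-1/2},
\end{equation}
where the branch of $(ZS)^{-1/2}$ is the one close to $\tau$.

\begin{lemma}\label{L3}
One has $\E[\bar z]=0$, that is,
\begin{equation}\label{tang}
\tau^{-2}(D\bar v+ig)+Dv-ig+2i\beta Z^2\tau=0 .
\end{equation}
Moreover, for every $S$ as above, $\sigma=S-\bar z$ satisfies locally
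$$
|L\sigma|\le|\E[S]|+C[\sigma].
$$
\end{lemma}

\begin{proof}
By \eqref{calc}, $V=\bar v$ when $S=\bar z$. Euler's equation is $D\bar v+ig=-(p_x+ip_y)$, and its tangential component is $\re\big(\bar\tau(D\bar v+ig)\big)=\beta\kappa_s$. Multiplying by $2\bar\tau$ gives \eqref{tang}.

For general $S$, \eqref{calc} gives $V=\bar v+e$ with $e=-D\sigma/ZS$. All derivatives of $S$ are locally bounded, so
\begin{align*}
TV+VZV&=D\bar v+De+eZV=D\bar v-D^2\sigma/ZS+O([\sigma]),\\
Tv+VZv&=Dv+O([\sigma]),\\
Z^2(ZS)^{-1/2}&=Z^2\tau-\tfrac12\tau^3Z^3\sigma+O([\sigma]).
\end{align*}
Since $\tau^3Z^3\sigma=\sigma_{sss}+O([\sigma])$, we obtain $\E[S]=-L\sigma+O([\sigma])$ from \eqref{tang}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C1}}

Objects attached to the two solutions carry the indices $1$ and $2$. Put
$$
\xi=\eta_2-\eta_1,\qquad F=\Phi_2-\Phi_1,\qquad f=F_z,\qquad v_*=\tfrac12(v_1+v_2),
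$$
and $D_*=\frac12(D_1+D_2)$. Let $U\subset\R\times I$ be the interior of the set $\{\xi=0\}$.

Over $U$ the two surfaces coincide. Subtracting the conditions \eqref{bc} we get $\im(f\tau)=0$ and $\re(F_t+\bar v_*f)=0$. Since $D_*=T+\bar v_*Z$ is a real vector field, this means that
\begin{equation}\label{win1}
f\tau=\partial_s(\psi_2-\psi_1),\qquad D_*(\psi_2-\psi_1)=0\qquad\text{on }U .
\end{equation}
On an open subset of $U$ whose time slices are intervals, $\im F$ depends only on $t$. We add a function of $t$ to $\im\Phi_2$ to make it zero. Then $D_*F=0$, and so
\begin{equation}\label{win2}
F_t+\bar v_*f=0,\qquad \bar f=\tau^2f .
\end{equation}

The main step is to cross the edge of $U$. Let $\gamma$ be a smooth function near $t_0$ such that, for some $\delta>0$,
$$
\W=\{(x,t):\gamma(t)-\delta<x<\gamma(t),\ |t-t_0|<\delta\}\subset U .
$$
Let $k(t)\in\{0,1,\dots,\infty\}$ be the order to which $\partial_x(\psi_2-\psi_1)(\cdot,t)$ vanishes at $\gamma(t)$.

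\begin{proposition}\label{P}
Let $\beta>0$. If $k(t)$ is constant near $t_0$, then $(\gamma(t_0),t_0)\in U$.
\end{proposition}

We take $t_0=0$ and set $z_*(t)=\gamma(t)+i\eta_1(\gamma(t),t)$. We work in a small neighborhood of $(z_*(0),0)$, which we shrink when needed. Extend $\Phi_1$ and $\Phi_2$ smoothly to this neighborhood, and define $v_j$, $p_j$, $F$ and $f$ there by the same formulas. Let
$$
\Omega=\{y<\min(\eta_1,\eta_2)\}
$$
be the region common to both fluids. We call a smooth function $G(z,t)$ \emph{admissible} if $G_{\bar z}=0$ in $\Omega$. The functions $\Phi_j$ and all their derivatives are admissible. We shall use two simple facts.

\smallskip
(a) If a smooth function vanishes in $\Omega$, then it is $O(|\xi(x,t)|^n)$ for every $n$ on the two surfaces and between them, and so are its derivatives. This follows from Taylor's formula in $y$.

(b) The Taylor series of an admissible function at $z_*(t)$ contains only powers of $z-z_*(t)$. In particular, by \eqref{win1}, the series of $f$ has order $k(t)$.

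\begin{proof}[Proof of Proposition \ref{P} when $k$ is finite]
\emph{Step 1: extension of the mean velocity.} By (b) and \eqref{win2}, the Taylor series of $f$ and of $F_t$ at $z_*(t)$ are divisible by $(z-z_*(t))^k$. Hence the quotients of these two functions by $(z-z_*(t))^k$ are smooth in $(z,t)$. Indeed, for each $n$ such a quotient is a polynomial in $z$ plus a remainder of class $C^n$. The quotient of $f$ does not vanish at $z_*(t)$. Therefore $K=-F_t/f$ is admissible, and \eqref{win2} gives
\begin{equation}\label{vbar}
\bar v_1=K-\tfrac12\tau^2f\qquad\text{on }\W .
\end{equation}

\emph{Step 2: extension of the Schwarz function.} On $\W$ we have $D_1G=G_t+\bar v_1G_z$ for admissible $G$. From \eqref{calc} and $[D_1,Z]=-(Z\bar v_1)Z$ we also get
$$
D_1(\tau^{-2})=Zv_1-\tau^{-2}Z\bar v_1 .
$$
Together with \eqref{vbar}, these formulas express $D_1\tau$, $D_1v_1$ and $D_1\bar v_1$ as polynomials in $\tau$, $\tau^{-1}$ and $Z\tau$ with admissible coefficients. Since $\beta\neq0$, equation \eqref{tang} takes the form
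\begin{equation}\label{ode}
Z^2\tau=H(z,t,\tau,Z\tau)\qquad\text{on }\W,
\end{equation}
where $H$ is such a polynomial.

Consider the system
$$
dS=m^{-2}dz,\qquad dm=m'\,dz,\qquad dm'=H(z,t,m,m')\,dz,
$$
with $(S,m,m')=(\bar z,\tau,Z\tau)$ at $z_*(t)$. Take a small rectangle centered at $z_*(0)$ whose lower side lies in $\Omega$ for small $t$. To reach a point $z$ of the rectangle, we integrate the system vertically from $z_*(t)$ to the lower side, then horizontally, and then vertically up to $z$. This defines smooth functions of $(z,t)$.

For $(z,t)\in\Omega$ the path stays in $\Omega$, apart from its initial point, and the system is holomorphic there. So $S$, $m$ and $m'$ are admissible. By continuity their traces on $\W$ solve the system along the surface. By \eqref{calc} and \eqref{ode}, so does $(\bar z,\tau,Z\tau)$, with the same data at $z_*(t)$. Hence
\begin{equation}\label{Sw}
S=\bar z\qquad\text{on }\W .
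\end{equation}

\emph{Step 3: the local equations.} Let $E_j(z,t)$ be the expression \eqref{E}, with $v=v_j$ and with $Z$, $T$ replaced by $\partial_z$, $\partial_t$. It is admissible. On $\W$ it equals $\E_j[\bar z]=0$, by \eqref{Sw}. Lemma A shows that $E_j=0$ in $\Omega$, and then (a) gives $E_j=O(|\xi|)$ on $\Sigma_j$.

On $\Sigma_j$, the functions $E_j$ and $\E_j[S|_{\Sigma_j}]$ differ by terms that contain $S_{\bar z}$ or one of its derivatives. These are $O(|\xi|)$ as well. By Lemma \ref{L3}, the functions $\sigma_j=(S-\bar z)|_{\Sigma_j}$ of $(x,t)$ satisfy
$$
|L_j\sigma_j|\lesssim[\sigma_j]+|\xi| .
$$
At $z_*$ we have $\partial_y(S-\bar z)=i(\tau^{-2}+1)$, which is not zero because the surface is a graph. Therefore $|\xi|\lesssim|\sigma_2-\sigma_1|$, and
\begin{equation}\label{sys}
|L_1\sigma_1|+|L_2\sigma_2|\lesssim[\sigma_1]+[\sigma_2].
\end{equation}

\emph{Step 4: conclusion.} Take $\rho=x-\gamma(t)$ on both surfaces, and measure the arclength from $z_*(t)$. The functions $\sigma_j$ vanish for $\rho<0$, so they are flat. Let $u_j=\theta(\rho/r)\chi^N\sigma_j$. Lemmas \ref{L1} and \ref{L2} and inequality \eqref{sys} give
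$$
\N(u_1)+\N(u_2)\le Cr^{1/2}\big(\N(u_1)+\N(u_2)\big)+(C/r)^N .
$$
Fix $r$ small enough to absorb the first term, and let $N\to\infty$. It follows that $\sigma_1=\sigma_2=0$ where $\chi=1$ and $|\rho|<cr$. Hence $\xi=0$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P} when $k=\infty$]
By \eqref{win2}, $f$ and $F_t$ vanish at $z_*(t)$, so $F(z_*(t),t)$ is a real constant. We subtract it. By (b), $F$ then vanishes to infinite order on the curve $z=z_*(t)$. We work on $\Sigma_1$, and drop the index from $D_1$, $L_1$ and $z_1$.

\emph{Step 1: a real equation for $F$.} Let $a_1,a_2,\dots$ denote smooth functions. The values of a smooth function on $\Sigma_1$ and on $\Sigma_2$ differ by a smooth multiple of $\xi$. In particular, on $\Sigma_1$,
$$
\partial_x(F|_{\Sigma_1})=fz_x+a_1\xi,\qquad DF=F_t+\bar v_1f+a_2\xi .
$$
From now on derivatives of $F$ are derivatives of its trace. Subtracting the conditions \eqref{bc} for the two solutions, we get
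\begin{align}
D\xi&=-\im F_x-(\re f)\,\xi_x+a_3\xi,\label{kin}\\
\beta|z_x|^{-3}\xi_{xx}&=\re DF+\tfrac12|f|^2+a_4\xi_x+a_5\xi.\label{dyn}
\end{align}
We apply $D$ to \eqref{dyn} and use \eqref{kin} to eliminate $D\xi$. The terms $f\xi_{xxx}$ and $\bar fDf$ are $O(|f|)$, and $|f|\lesssim[F]+|\xi|$. The result is
\begin{equation}\label{real}
|\re\bar LF|=|\re D^2F+\beta\im F_{sss}|\lesssim[F]+|\xi|+|\xi_x|+|\xi_{xx}| .
\end{equation}

\emph{Step 2: the weight.} There is a function $\zeta(z,t)$ on $\{y\le\eta_1\}$, smooth up to the surface and conformal in $z$, such that $\zeta(z_*(t),t)=0$, $\im\zeta=0$ on $\Sigma_1$ and $\im\zeta<0$ below $\Sigma_1$. To construct $\im\zeta$, solve a Dirichlet problem in a smooth family of subdomains that share an arc with the surface. Hopf's lemma shows that $\zeta_z\ne0$. We use $(\zeta,t)$ as coordinates and take $\rho=\zeta|_{\Sigma_1}$. Put
$$
r=N^{-2/3},\qquad u=\theta(|\zeta|/r)\,\chi(t)^NF,\qquad R=N^{-1/6}\N(u)+(C/r)^N,
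$$
where $C$ may increase from line to line.

For a flat function $h$, Hardy's inequality at fixed $t$ gives
$$
\|\rho^{-N}h\|_{L^2(-r,r)}\le\frac rN\|\rho^{-N}h_\rho\|_{L^2(-r,r)} .
$$
We apply it to $\xi$ and $\xi_x$. Then \eqref{dyn} and Lemma \ref{L2} yield
\begin{equation}\label{xi}
\big\|\mathbf 1_{|\rho|<r}\,\chi^N(|\xi|+|\xi_x|+|\xi_{xx}|)\big\|_N\lesssim\|\mathbf 1_{|\rho|<r}\,\chi^N[F]\,\|_N\lesssim R .
\end{equation}
Let $Q=\rho^{-N}\bar Lu$. The weight and the cut-offs are real, so \eqref{real}, \eqref{xi} and Lemma \ref{L2} imply
\begin{equation}\label{reQ}
\|\re Q\|_{L^2}\lesssim R .
\end{equation}

\emph{Step 3: the imaginary part.} Let $\Pi$ be the projection onto positive frequencies in the variable $\rho\in\R$. The function $Q$ is supported in $|\rho|<r$, and
$$
Q=\Pi Q-\overline{\Pi Q}+2(1-\Pi)\re Q .
$$
So $\|Q\|_{L^2}\lesssim R$ will follow from \eqref{reQ} once we show that
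\begin{equation}\label{PiQ}
\|\mathbf 1_{|\rho|<r}\Pi Q\|_{L^2}\lesssim R .
\end{equation}
In the coordinates $(\rho,t)$, the function $Q$ is the sum of $\rho^{-N}u_{tt}$ and of terms
\begin{equation}\label{terms}
a\,\rho^{-N}\partial_\rho h,\qquad h\in\{u,\ u_\rho,\ u_{\rho\rho},\ u_t\},
\end{equation}
with smooth coefficients $a$.

The commutator $[\Pi,a]$ has the smooth kernel $c\,(a(\rho)-a(\rho'))/(\rho-\rho')$. One integration by parts gives, at fixed $t$ and for $|\rho|<r$,
$$
|[\Pi,a](\rho^{-N}\partial_\rho h)|\lesssim N\|\rho^{-N-1}h\|_{L^1}\lesssim Nr^{1/2}\|\rho^{-N-1}h\|_{L^2}.
$$
For each $h$ in \eqref{terms} we have $\|h/\rho\|_N\lesssim N^{-1/2}\N(u)$. Hence the commutators contribute at most $CN^{1/2}r\,\N(u)\lesssim R$ to \eqref{PiQ}.

It remains to estimate $\Pi(\rho^{-N}\partial^\nu u)$, where $\partial^\nu$ is a derivative in $(\rho,t)$ of order at most $3$, and at most $2$ in $t$. The function $\rho^{-N}\partial^\nu u$ is the trace of $G=\zeta^{-N}\partial^\nu u$, with $\partial_\rho$ read as $\partial_{\re\zeta}$. Since $F$ vanishes to infinite order at $\zeta=0$, the function $G$ is smooth, with compact support in the closed lower half-plane. Its Fourier transform in $\re\zeta$ satisfies
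$$
\widehat G(\omega,0)=-2i\int_{-1}^0e^{\omega y}\,\widehat{G_{\bar\zeta}}(\omega,y)\,dy,\qquad y=\im\zeta .
$$
Taking $\omega>0$, we obtain
\begin{equation}\label{dbar}
\|\Pi(\rho^{-N}\partial^\nu u)\|_{L^2}\lesssim\|\zeta^{-N}\partial^\nu u_{\bar\zeta}\|_{L^2(\im\zeta<0)} .
\end{equation}

The region $|\zeta|\ge r/2$ contributes $(C/r)^N$ to the right side. In $|\zeta|<r/2$ the integrand vanishes except between the two surfaces. For a point there, let $\rho$ be the coordinate of the point of $\Sigma_1$ with the same $x$. Then
\begin{equation}\label{cusp}
|\zeta-\rho|\lesssim|\xi|\lesssim|\rho|^3 .
\end{equation}
As $N\rho^2\le1$, it follows that $|\zeta|^{-N}\lesssim|\rho|^{-N}$. By (a), the integrand is at most $CN^2\chi^{N-2}|\rho|^{-N}|\xi|^2$. Where $\chi\le|\rho|$ this is $O(N^2)$. Elsewhere it is $O(\chi^N|\rho|^{-N}|\xi|)$, because $N^2\rho^{-2}|\xi|\lesssim N^2\rho^4\le1$. By \eqref{xi}, the right side of \eqref{dbar} is therefore $O(R)$. This proves \eqref{PiQ}.

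\emph{Step 4: conclusion.} Lemma \ref{L1} now gives $\N(u)\lesssim R$, so $\N(u)\le(C/r)^N$ for large $N$. Let $J$ be any interval on which $\chi=1$, and put $\varepsilon=c\,N^{-2/3}$ with $c$ small. Then
\begin{equation}\label{decay}
\|F\|_{L^2(|\rho|<\varepsilon,\ t\in J)}\le e^{-N}=e^{-c'\varepsilon^{-3/2}} .
\end{equation}

Since $\xi=0$ for $\rho\le0$, \eqref{cusp} shows that $F$ is holomorphic in a fixed sector
$$
\{|\zeta|<r_1,\ -\pi<\arg\zeta<-\pi/4\}.
$$
We may assume that $|F|\le1$ there. Seen from a fixed point $\zeta_0$ of the sector, harmonic measure has density at least $c\,\varepsilon^{1/3}$ on $(-\varepsilon,-\varepsilon/2)$. By subharmonicity, Jensen's inequality and \eqref{decay},
$$
\int_J\log|F(\zeta_0,t)|\,dt\le c\,\varepsilon^{1/3}\int_J\int_{-\varepsilon}^{-\varepsilon/2}\log|F|\,d\rho\,dt\le-c_J\,\varepsilon^{4/3-3/2}
$$
for small $\varepsilon$. The right side tends to $-\infty$. As $J$ and $\zeta_0$ are arbitrary, $F=0$ in the sector for small $t$, and hence in $\Omega$.

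By (a) and \eqref{dyn} we now have $|\xi_{xx}|\lesssim|\xi|+|\xi_x|$. Since $\xi=0$ for $x<\gamma(t)$, we conclude that $\xi=0$ near $(\gamma(0),0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The coefficient of $D_*$ is smooth and bounded. So there are global coordinates $(\alpha,t)$, with $x_\alpha>0$, in which $D_*=\partial_t$. Put $q=\partial_\alpha(\psi_2-\psi_1)$. By \eqref{win1}, $q_t=0$ in $U$. By Lemma A, on each interval contained in a time slice of $U$, either $q$ vanishes identically or its zeros are isolated.

Let $(\alpha_0,\alpha_1)\times J\subset U$ be an open rectangle. For $t\in J$ define
$$
\ell(t)=\sup\{a:(\alpha_0,a)\times\{t\}\subset U\}\in[\alpha_1,\infty].
$$
The function $\ell$ is lower semicontinuous, and $(\ell(t),t)\notin U$ whenever $\ell(t)$ is finite. We claim that $\ell\equiv\infty$. We first make two observations.

\emph{The function $\ell$ has no finite local minimum.} Suppose it has one at $t_0$. For $t$ near $t_0$, the region to the left of the line $\alpha=\ell(t_0)$ lies in $U$, and $q$ is independent of $t$ there. So the order $k(t)$ is constant along the line. Proposition \ref{P} gives $(\ell(t_0),t_0)\in U$, a contradiction.

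\emph{If $\ell(t')$ is finite, then $q(\ell(t'),t')=0$.} Let $t_n$ minimize $\ell(t)+n(t-t')^2$ over a compact neighborhood of $t'$. Then $t_n\to t'$ and $\ell(t_n)\to\ell(t')$. For large $n$ and $t$ near $t_n$, the region to the left of the parabola
\begin{equation}\label{par}
\alpha=\ell(t_n)+n(t_n-t')^2-n(t-t')^2
\end{equation}
lies in $U$. The parabola passes through $(\ell(t_n),t_n)\notin U$. By Proposition \ref{P} with $k=0$, we must have $q(\ell(t_n),t_n)=0$. Now let $n\to\infty$.

Suppose that $\ell(t_0)<\infty$ for some $t_0\in J$. By the first observation there is $t_1\in J$ with $\ell(t_1)<\ell(t_0)$. We assume that $t_1>t_0$; the other case is symmetric. For $t\in J$ with $t\ge t_1$, the minimum of $\ell$ over $[t_0,t]$ is attained neither at $t_0$ nor in the interior. Hence
$$
\ell(t)<\ell(t'),\qquad t_0\le t'<t .
$$
Thus $\ell$ is injective on $J\cap[t_1,\infty)$, and the segment $\{\ell(t)\}\times[t_0,t)$ lies in $U$. The function $q$ is constant on this segment and, by the second observation, vanishes at its end. So $q(\cdot,t_0)$ has uncountably many zeros in $(\alpha_0,\ell(t_0))$, and it vanishes identically there.

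It follows that $q=0$ on the rectangle $(\alpha_0,\alpha_1)\times J$, and then on the whole region $\{\alpha_0<\alpha<\ell(t),\ t\in J\}$. But then $k(t)=\infty$ along the parabolas \eqref{par}, and Proposition \ref{P} gives $(\ell(t_n),t_n)\in U$. This contradiction proves the claim.

The equations are invariant under $x\mapsto-x$, so the same argument applies to the left. Hence $\eta_1=\eta_2$ on $\R\times J$, which proves (i).

For solutions of finite energy, the two fluid domains now coincide for $t\in J$. By \eqref{bc}, the harmonic function $\phi_2-\phi_1$ has zero normal derivative on the whole boundary. Its Dirichlet integral is therefore zero, so $\psi_2-\psi_1$ is constant in $x$. By \eqref{class} this constant is zero, and Theorem B gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\eta=c_0$ on an open set, we compare with the smooth solution $\eta_2=c_0$, $\phi_2=-gc_0t$. Theorem \ref{T1} (i) and \eqref{class} give $c_0=0$, and then Theorem \ref{T1} (ii) applies.

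In case (ii), for all small $\varepsilon$ the elevations $\eta(x,t)$ and $\eta(x+c\varepsilon,t+\varepsilon)$ agree on an open set. By Theorem \ref{T1} (ii), the solution is invariant under these translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to show that $(x_0,t_0)\in U$ whenever it is a limit of points of $U$ with $t=t_0$. We work near the corresponding point of the surface. There $\Phi_1$ is holomorphic in a full neighborhood. Since $\Sigma_1$ is analytic, the functions $\bar v_1$ and $\tau_1$ on $\Sigma_1$ have holomorphic extensions $V$ and $m$ to such a neighborhood.

Choose a small rectangle in $U$, close to $(x_0,t_0)$, that meets the line $t=t_0$. On it \eqref{win2} reads
$$
F_t+Vf+\tfrac12m^2f^2=0 .
$$
By Lemma A this identity holds in $\{y\le\eta_2\}$ for $t$ near $t_0$. Put $q=\im(mf)$. In the same region we obtain
\begin{align*}
p_2&=p_1-\re(F_t+\bar v_1f)-\tfrac12|f|^2\\
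&=-q^2+\Big(p_1-\re\big((\bar v_1-V)f\big)+\tfrac12(|m|^2-1)|f|^2\Big).
\end{align*}
Extend $f$ smoothly above $\Sigma_2$. The expression in parentheses vanishes on $\Sigma_1$, so it equals $-a\,(y-\eta_1)$ with $a$ smooth.

From now on we restrict $q$ to $\Sigma_2$. It vanishes over $U$, so $q=D_2q=0$ at $(x_0,t_0)$. At this point $a=-\partial_yp_2>0$. Since $p_2=0$ on $\Sigma_2$, we have
$$
\xi=-q^2/a .
$$
On the other hand, the kinematic conditions give $D_2\xi=-(1+\eta_{1,x}^2)^{1/2}q+O(|\xi|)$. Comparing the two formulas, we find
$$
q\,\Big((1+\eta_{1,x}^2)^{1/2}-2D_2q/a+O(|q|)\Big)=0 .
$$
The second factor is positive near $(x_0,t_0)$. Hence $q=0$, and so $\xi=0$, in a neighborhood of this point.
\end{proof}

\end{document}
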